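\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title{Capacity Regions under Weak Interference via Relations Between Causal Prediction Regrets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the capacity region of discrete memoryless interference channels with weak cross links. Consider two parallel channels whose transition matrices have positive entries and linearly independent rows. We show that for almost every direction in which they can be coupled, treating interference as noise achieves the entire capacity region once the coupling is small enough. The result is exact, and it is not restricted to the sum rate. For any number of users, the same conclusion holds on an open set of channels, and for continuous-time Poisson interference channels with dark current and small, comparable cross gains.

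The converse writes the benefit of input memory as a difference of two regrets in causal prediction. It then shows that what one user's memory gives to the other receivers is outweighed by what it costs at its own.

We also settle the sum-rate question for the very weak interference channels of Liu, Nair and Xia. We give a binary channel in their class whose sum capacity is strictly larger than both the sum rate of treating interference as noise and the Han--Kobayashi sum rate.
\end{abstract}

\section{Introduction}\label{sec:intro}
The capacity region of the discrete memoryless interference channel is known only in special cases. In \cite{hk81}, Han and Kobayashi gave an inner bound in which each receiver decodes part of the interference. This bound is tight under strong interference \cite{ce87}, for a class of deterministic channels \cite{ec82}, and for two classes found by Gohari, Nair and Zhao \cite{gnz}, among others. In \cite{nxy15}, Nair, Xia and Yazdanpanah showed that it is not tight in general, because inputs with memory can improve a weighted sum of the rates.

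When the cross links are weak, the natural strategy is to treat interference as noise (TIN). For Gaussian channels, TIN achieves the sum capacity below an explicit interference level \cite{skc09,av09,mk09}. For discrete channels, Zhu and Chen \cite{zc13} found the sum capacity under one-sided weak interference, and Farsani \cite{farsani13} gave genie-based conditions for the two-sided case. In \cite{lnx14}, Liu, Nair and Xia defined \emph{very weak} interference channels and showed that their Han--Kobayashi sum rate is the TIN sum rate. They proved a matching converse for part of a binary subclass. The converse for the whole class was left open, and an unsuccessful attempt to find a counterexample is reported in \cite{nxy15}. The work closest to ours is that of Qu, Fan, Chen, Wang and Dong \cite{qu26}, who study the local stability of TIN and give an explicit guarantee for the sum capacity.

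In this paper, we determine the whole capacity region. Our main result is that TIN achieves it for almost every weak coupling of two parallel channels with positive entries and linearly independent rows. For any number of users, it does so when each user has an input symbol that disturbs all the other receivers least, by a suitable margin. In view of \cite{qu26}, we claim no priority for the sum-rate part of the two-user statement. The difficulty with the rest of the boundary is that it involves arbitrarily unequal weights, and these are the directions in which memory helped in \cite{nxy15}.

Our converse is phrased in the language of sequential prediction. Under logarithmic loss, the regret of a predictor designed for the wrong law is a relative entropy \cite{mf98}. We consider the regret of the predictor that ignores the past. A user gains when its interference is predictable and loses when its own output is predictable, and the net effect is exactly a difference of two such regrets. We relate both to the regret of predicting a noisy copy of a single input. For a coupling of size $\delta$, this proves the optimality of TIN for weight ratios down to order $\delta^2$. On the other hand, a user whose relative weight is much smaller than $\delta$ is best switched off. The two ranges overlap, so together they cover the boundary.

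The argument extends to the continuous-time Poisson interference channel. In \cite{lls15}, Lai, Liang and Shamai found its capacity region under strong interference, and its sum capacity in certain one-sided cases. We obtain the region under weak interference.

Finally, we show that very weak interference in the sense of \cite{lnx14} does not make TIN optimal, even for the sum rate. This remains true when the defining inequalities are strengthened by any factor smaller than two.

Section \ref{sec:setting} introduces the model, and Section \ref{sec:main} states and discusses the capacity theorems. Very weak interference is treated in Section \ref{sec:veryweak}. The capacity theorems are proved in Section \ref{sec:proof} and illustrated in Section \ref{sec:examples}. Section \ref{sec:conclusions} lists what remains open.

\section{Problem Setting}\label{sec:setting}
There are $K\ge2$ users. User $k$ has a finite input alphabet $\cX_k$ with at least two symbols, and its receiver has a finite output alphabet $\cY_k$. The channel is memoryless, and the output of receiver $k$ has law $W_k(\cdot|x_1,\dots,x_K)$. The messages are independent and uniform, and receiver $k$ must decode message $k$. The capacity region $\cC$ is the closure of the set of rate vectors achievable with vanishing average error probability. Logarithms are natural.

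The subscript $-k$ refers to all users other than $k$. Two point-to-point channels are associated with receiver $k$. For a law $r$ on $\cX_{-k}$, the \emph{direct link} is
\[
W_k^r(y|x_k)=\sum_{x_{-k}}r(x_{-k})W_k(y|x_k,x_{-k}).
\]
For a symbol $x\in\cX_k$, the \emph{cross link} is $W_{k,x}(y|x_{-k})=W_k(y|x,x_{-k})$.

We write $pN$ for the output law of a channel $N$ with input law $p$. The $\ell_1$ norm of a vector is $\|\cdot\|$, and the largest absolute entry of an array is $|\cdot|$. Besides the relative entropy $D$, we use the R\'enyi divergence of order $1/2$,
\[
D_{1/2}(P\|Q)=-2\log\sum_y\sqrt{P(y)Q(y)}.
\]
The inequality $-\log u\ge1-u$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hellinger}
D_{1/2}(P\|Q)\ge\sum_y\big(\sqrt{P(y)}-\sqrt{Q(y)}\big)^2\ge\tfrac14\|P-Q\|^2 .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Weak Interference Criterion}
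For a product input law $p=p_1\times\cdots\times p_K$, let $I_k(p)=I(X_k;Y_k)$. The TIN region $\cR$ is the closed convex hull of the vectors $R$ such that $0\le R_k\le I_k(p)$ for some product law $p$ and all $k$. Random coding and time sharing give $\cR\subseteq\cC$. For a vector $\mu$ of nonnegative weights, define
\[
F(\mu)=\max_p\sum_k\mu_kI_k(p).
\]
Since $\cR$ is convex and closed under decreasing the rates, $\cC=\cR$ holds if and only if
\begin{equation}\label{eq:tight}
\max_{R\in\cC}\sum_k\mu_kR_k=F(\mu)
\end{equation}
for every such $\mu$.

We compare the direct and cross links by placing a reference channel between them.

\begin{definition}\label{def:weak}
Let $0\le\beta\le1$. The channel is \emph{$\beta$-weak} if there are channels $S_k$ from $\cX_k$ to finite alphabets such that the following hold for every $k$, with $S_{-k}=\bigotimes_{j\ne k}S_j$.
\begin{itemize}
\item[(P1)] For all laws $\pi,p$ on $\cX_k$ and all product laws $r$ on $\cX_{-k}$,
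\[
D(\pi S_k\|pS_k)\le D_{1/2}(\pi W_k^r\|pW_k^r).
\]
\item[(P2)] For all $x\in\cX_k$, all laws $\pi$ on $\cX_{-k}$ and all product laws $p$ on $\cX_{-k}$,
\[
D(\pi W_{k,x}\|pW_{k,x})\le\beta\,D(\pi S_{-k}\|pS_{-k}).
\]
\end{itemize}
\end{definition}

We also need a notion of switching a user off. Let $C_k(x_{-k})$ be the capacity of the channel $W_k(\cdot|\cdot,x_{-k})$, in which the interfering inputs are held fixed.

\begin{definition}
Symbols $o_j\in\cX_j$, $1\le j\le K$, are \emph{quiet with margin $\sigma>0$} if the following holds. Whenever $j\ne k$ and $x_j\ne o_j$, replacing $x_j$ by $o_j$ increases $C_k(x_{-k})$ by at least $\sigma$.
\end{definition}

\subsection{Statement of Results}

\begin{theorem}[Weighted Sum Capacity]\label{thm:weighted}
If the channel is $\beta$-weak and
\begin{equation}\label{eq:weights}
\mu_j\ge2\beta\sum_{k\ne j}\mu_k\quad\text{for all }j,
\end{equation}
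then \eqref{eq:tight} holds.
\end{theorem}

We apply this to two channel models.

\subsubsection{Weakly Coupled Channels}
Call a point-to-point channel \emph{regular} if its matrix has positive entries and linearly independent rows. Fix regular channels $V_k$ from $\cX_k$ to $\cY_k$. We say that $W$ is \emph{within $\delta$ of $V$} if
\[
|W_k(y|x_1,\dots,x_K)-V_k(y|x_k)|\le\delta
\]
for all $k$, $y$ and $x_1,\dots,x_K$.

\begin{theorem}[Capacity Region]\label{thm:region}
There are positive constants $\delta_0$ and $M$, depending only on $V_1,\dots,V_K$, with the following properties. Suppose $W$ is within $\delta$ of $V$, where $0<\delta\le\delta_0$.
\begin{enumerate}
\item Equality \eqref{eq:tight} holds whenever $\min_k\mu_k\ge M\delta^2\max_k\mu_k$.
\item If there are quiet symbols with margin $M\delta^2$, then $\cC=\cR$.
\end{enumerate}
\end{theorem}

For two users, the second condition is almost automatic. Let $\cD$ be the set of pairs $\Delta=(\Delta_1,\Delta_2)$ of arrays with $|\Delta_k|\le1$ and $\sum_y\Delta_k(y|x_1,x_2)=0$. We give $\cD$ the normalized Lebesgue measure.

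\begin{theorem}[Two Users]\label{thm:two}
Let $K=2$.
\begin{enumerate}
\item Let $W_k(y|x_1,x_2)=V_k(y|x_k)+\delta\Delta_k(y|x_1,x_2)$. For every $\Delta\in\cD$ outside a finite union of hyperplanes, $\cC=\cR$ for all sufficiently small $\delta>0$. For a given $\delta\le\delta_0$, this equality holds for all $\Delta$ outside a set of measure $O(\delta)$.
\item Let $W$ be any $\beta$-weak channel with $\beta\le1/2$ that has quiet symbols $o_1,o_2$ with margin $\sigma$. Define
\[
L=\max_{k,\,x_k,\,x_{-k}}D\big(W_k(\cdot|x_k,x_{-k})\,\big\|\,W_k(\cdot|o_k,x_{-k})\big).
\]
If $L<\infty$ and $2\beta L\le\sigma$, then $\cC=\cR$.
\end{enumerate}
\end{theorem}

\subsubsection{Poisson Channel}
Here user $j$ sends a measurable waveform $x_j(t)\in[0,1]$, $0\le t\le T$. Receiver $k$ observes a Poisson process whose intensity at time $t$ is $\lambda_k(x(t))$, where
\[
\lambda_k(x)=d_k+\sum_ja_{kj}x_j .
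\]
The dark currents $d_k$ and the gains $a_{kj}$ are positive, and rates are measured per unit time. Put
\[
d=\min_kd_k,\quad a=\min_ka_{kk},\quad b=\max_{j\ne k}a_{kj},\quad b_0=\min_{j\ne k}a_{kj},\quad\Lambda=\max_k\lambda_k(1,\dots,1).
\]
With $\varphi(u)=u\log u$, define for $p\in[0,1]^K$
\begin{equation}\label{eq:fk}
f_k(p)=p_k\varphi(z_k+a_{kk})+(1-p_k)\varphi(z_k)-\varphi(z_k+a_{kk}p_k),\qquad z_k=d_k+\sum_{j\ne k}a_{kj}p_j .
\end{equation}

\begin{theorem}[Poisson Channel]\label{thm:poisson}
Let $\epsilon_0=4(K-1)^2\Lambda b^2/(a^2d)$.
\begin{enumerate}
\item If $\min_k\mu_k>\epsilon_0\max_k\mu_k$, then the weighted sum capacity is $\max_p\sum_k\mu_kf_k(p)$.
\item If
\begin{equation}\label{eq:poissoncond}
\frac{b^2}{b_0}<\frac{a^4d^2}{32(K-1)^2\Lambda^5},
\end{equation}
then the capacity region is the closed convex hull of the vectors $R$ such that $0\le R_k\le f_k(p)$ for some $p$ and all $k$.
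\end{enumerate}
\end{theorem}

\subsection{Discussion}
Theorems \ref{thm:region} and \ref{thm:two} are equalities at a fixed positive $\delta$, with no remainder term. They assume no degradedness, symmetry or additive structure. Almost every channel with $|\cX_k|\le|\cY_k|$ is regular. For such alphabets, Theorem \ref{thm:two} therefore solves the two-user problem for almost every pair of direct channels and almost every direction of weak coupling. We are not aware of an earlier description of the whole region on an open set of finite-alphabet channels in which all cross links are weak.

The picture differs from the Gaussian one. An additive Gaussian receiver that decodes an interferer can subtract it at no cost, so a second user can send at a positive rate while the first is at its single-user capacity. In our notation, $C_k(x_{-k})$ is constant for that channel. For a typical finite channel, $C_k(x_{-k})$ varies at order $\delta$, so interference causes a first-order loss even when the receiver knows it. The gain from learning it is only of second order.

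In the Poisson channel, the quiet symbol is zero intensity. If all cross gains are multiplied by a common small factor, the left side of \eqref{eq:poissoncond} tends to zero and the right side stays bounded below. Thus on-off keying with TIN achieves the capacity region for every pattern of positive cross gains, once they are scaled down enough.

\section{Very Weak Interference}\label{sec:veryweak}
Theorem \ref{thm:weighted} asks the direct links to dominate the cross links with room to spare. In this section, we show that some room is necessary, even for the sum rate.

\subsection{Notation and Definitions}
Let $K=2$.

\begin{definition}
A channel is \emph{$\eta$-very weak} if, for all independent pairs $(U_1,X_1)$ and $(U_2,X_2)$,
\[
I(U_1;Y_2|X_2)\le\eta\,I(U_1;Y_1),\qquad I(U_2;Y_1|X_1)\le\eta\,I(U_2;Y_2).
\]
\end{definition}

The case $\eta=1$ is the class of \cite{lnx14}. We recall why its Han--Kobayashi sum rate is $F(1,1)$. For each value of the time-sharing variable, one of the sum-rate bounds in that region \cite[Ch.~6]{ek11} is
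\[
I(X_1,U_2;Y_1|U_1)+I(X_2,U_1;Y_2|U_2).
\]
The first term equals $I(X_1;Y_1)-I(U_1;Y_1)+I(U_2;Y_1|X_1)$, and the second is symmetric. Their sum is therefore at most $I(X_1;Y_1)+I(X_2;Y_2)$.

For $0<s\le1/5$ and $0\le\alpha\le1$, let $W^{s,\alpha}$ be the channel with all alphabets $\{-1,1\}$ and
\[
\E[Y_1|X_1,X_2]=s(X_1+\alpha X_2),\qquad\E[Y_2|X_1,X_2]=s(X_2+\alpha X_1).
\]
A variable on $\{-1,1\}$ with mean $u$ has entropy $\log2-\psi(u)$, where
\[
\psi(u)=\tfrac12(1+u)\log(1+u)+\tfrac12(1-u)\log(1-u),\qquad\psi''(u)=\frac1{1-u^2}.
\]
The relative entropy between the laws with means $u$ and $v$ is $\psi(u)-\psi(v)-\psi'(v)(u-v)$.

\subsection{Relation to the Sum Capacity}

\begin{theorem}\label{thm:counter}
The channel $W^{s,\alpha}$ has the following properties.
\begin{enumerate}
\item It is $\eta$-very weak with $\eta=\alpha^2/(1-4s^2)$.
\item Its TIN sum rate is $F(1,1)=2\psi(s)$.
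\item If $\alpha^2>1/(2-s^4)$, its sum capacity is strictly larger than $2\psi(s)$.
\item If $\alpha^2\le(1-4s^2)/(4+2s^2)$, its sum capacity is $2\psi(s)$.
\end{enumerate}
In particular, for every $\eta\in(1/2,1]$ there is an $\eta$-very weak channel whose sum capacity exceeds its Han--Kobayashi sum rate.
\end{theorem}

\begin{proof}
All conditional means of the outputs lie in $[-2s,2s]$, where $1\le\psi''\le1/(1-4s^2)$.
\begin{enumerate}
\item Let $v$ be the variance of $\E[X_1|U_1]$. Both mutual informations in the definition are gaps in Jensen's inequality for $\psi$. The bounds on $\psi''$ give
\[
I(U_1;Y_1)\ge\frac{s^2v}2,\qquad I(U_1;Y_2|X_2)\le\frac{s^2\alpha^2v}{2(1-4s^2)}.
\]
The other user is symmetric.

\item Let $m_k=\E X_k$, and let $(t_-,t_0,t_+)$ be uniform on the probability simplex. The Hermite--Genocchi formula for the second divided difference gives
\begin{align*}
I(X_1;Y_1)&=\E\,\psi(sX_1+s\alpha m_2)-\psi(sm_1+s\alpha m_2)\\
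&=\frac{s^2}2(1-m_1^2)\,\E\,\psi''(z+w),
\end{align*}
where $z=s(t_+-t_-)$ and $w=s(t_0m_1+\alpha m_2)$. The case $m_1=m_2=0$ shows that $\frac{s^2}2\E\psi''(z)=\psi(s)$.

We have $|z|+|w|\le2/5$, and $\psi''''(u)=(2+6u^2)/(1-u^2)^3<5$ for $|u|\le2/5$. Given $t_0$, the variable $z$ is symmetric and $w$ is constant. As $\psi'''$ is odd, $\E[w\psi'''(z)]=0$. Taylor's formula and $w^2\le2s^2(m_1^2+m_2^2)$ now yield
\[
I(X_1;Y_1)\le(1-m_1^2)\psi(s)+\tfrac52s^4(m_1^2+m_2^2).
\]
Adding the corresponding bound for user 2, we get
\[
I(X_1;Y_1)+I(X_2;Y_2)\le2\psi(s)-(m_1^2+m_2^2)\big(\psi(s)-5s^4\big).
\]
Since $\psi(s)\ge s^2/2>5s^4$, the uniform inputs are optimal.

\item As in \cite{nxy15}, we apply TIN to pairs of channel uses. Let $\xi$ and $\zeta$ be independent uniform signs. User 1 sends $(\xi,\xi)$ and user 2 sends $(\zeta,-\zeta)$. If $Y,Y'$ are the two outputs of receiver 1, then
\[
I(\xi;Y,Y')=2\psi(s)-I(Y;Y')+I(Y;Y'|\xi).
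\]
The outputs have mean zero and covariance $s^2(1-\alpha^2)$. Hence
\[
I(Y;Y')=\psi\big(s^2(1-\alpha^2)\big)\le\frac{s^4(1-\alpha^2)^2}{2(1-s^4)}<\frac{s^4\alpha^4}2,
\]
where the last step uses the hypothesis in the form $1-\alpha^2<\alpha^2(1-s^4)$.

Given $\xi$, the covariance of $Y$ and $Y'$ is $-s^2\alpha^2$. For two signs, the absolute covariance is the $\ell_1$ distance between the joint law and the product of the marginals. Pinsker's inequality gives $I(Y;Y'|\xi)\ge s^4\alpha^4/2$, and so $I(\xi;Y,Y')>2\psi(s)$. At receiver 2, only the signs of the two covariances change. Each user thus achieves more than $\psi(s)$ per channel use.

\item Let $S_k$ have an output in $\{-1,1\}$ with mean $\tau x_k$, where $\tau^2=s^2/(2+s^2)$. For input laws $\pi,p$ whose means differ by $u$,
\[
\frac{\tau^2u^2}2\le D(\pi S_k\|pS_k)\le\frac{\tau^2u^2}{2(1-\tau^2)}=\frac{s^2u^2}4 .
\]
The output laws of a direct link are at $\ell_1$ distance $s|u|$, so \eqref{eq:hellinger} gives (P1). The relative entropy at the output of a cross link is at most $s^2\alpha^2u^2/(2(1-4s^2))$. Hence (P2) holds with $\beta=\alpha^2(2+s^2)/(1-4s^2)\le1/2$, and Theorem \ref{thm:weighted} applies to $\mu=(1,1)$.
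\end{enumerate}
For the last assertion, fix $\alpha^2\in(1/2,\eta)$ and take $s$ small.
\end{proof}

The choice $s=1/5$, $\alpha=4/5$ gives the concrete counterexample
\[
P(Y_1=1|x_1,x_2)=0.5+0.1x_1+0.08x_2,\qquad P(Y_2=1|x_1,x_2)=0.5+0.1x_2+0.08x_1,
\]
which is $\eta$-very weak with $\eta=16/21$.

\section{Proof}\label{sec:proof}

\subsection{Preliminaries}

\subsubsection{Regret of Memoryless Prediction}
For a random sequence $Z^n$ over a finite alphabet, define
\[
\reg(Z^n)=\sum_{t=1}^nH(Z_t)-H(Z^n)=\sum_{t=1}^nI(Z_t;Z^{t-1}).
\]
This is Watanabe's total correlation \cite{watanabe60}. It is the cumulative logarithmic loss of the predictor that uses only the marginal laws, minus that of the optimal causal predictor. We need three standard facts. The first is a form of the Csisz\'ar sum identity \cite{ek11}, and the third is part of the variational formula for the R\'enyi divergence \cite{veh14}.

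\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For any $(Y^n,Z^n)$, with $U_t=(Y^{t-1},Z_{t+1}^n)$,
\begin{equation}\label{eq:csiszar}
\reg(Z^n)-\reg(Y^n)=\sum_t\big[I(U_t;Z_t)-I(U_t;Y_t)\big].
\end{equation}
\item Let $\tilde Z^n$ be obtained by keeping each letter of $Z^n$ with probability $\beta$ and erasing it otherwise, independently of everything else. Then $\reg(\tilde Z^n)\le\beta\,\reg(Z^n)$.
\item For any laws $P,P',Q$, we have $D_{1/2}(P'\|P)\le D(Q\|P)+D(Q\|P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences
\[
H(Y_t|U_t)-H(Z_t|U_t)=H(Y^t,Z_{t+1}^n)-H(Y^{t-1},Z_t^n)
\]
add up to $H(Y^n)-H(Z^n)$, which gives \eqref{eq:csiszar}. The second claim follows from
\[
I(\tilde Z_t;\tilde Z^{t-1})=\beta I(Z_t;\tilde Z^{t-1})\le\beta I(Z_t;Z^{t-1}).
\]
For the third, we may assume that the right side is finite. It then exceeds the left side by $2D(Q\|G)$, where $G$ is the law proportional to $\sqrt{PP'}$.
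\end{proof}

\subsubsection{Perturbation of a Regular Channel}
Let $J(p,N)$ be the mutual information of a channel $N$ with input law $p$, and let $C(N)=\max_pJ(p,N)$. For a regular channel $V$ with capacity-achieving input $p^*$, define the linear functional
\[
g(N)=\sum_{x,y}p^*(x)N(y|x)\log\frac{V(y|x)}{(p^*V)(y)} .
\]

\begin{lemma}\label{lem:perturb}
Let $\delta$ be at most half the smallest entry of $V$. Let $N,N'$ be channels with $|N-V|\le\delta$ and $|N'-V|\le\delta$, and put $e=\|p-p^*\|$. Then
\begin{align}
J(p^*,N)-J(p,N)&\ge ce^2-O(\delta e),\label{eq:pa}\\
J(p,N')-J(p,N)&=g(N'-N)+O\big((e+\delta)|N'-N|\big),\label{eq:pb}\\
C(N)&=C(V)+g(N-V)+O(\delta^2).\label{eq:pc}
\end{align}
On this range, $J$ is Lipschitz in $(p,N)$. The constant $c>0$, the Lipschitz constant and the implied constants depend only on $V$. Finally, $g$ does not vanish identically on the matrices with zero row sums.
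\end{lemma}

We prove Lemma \ref{lem:perturb} in Appendix \ref{app:perturb}.

\subsection{Proof of Theorem \ref{thm:weighted}}
\begin{proof}
Let $X_1^n,\dots,X_K^n$ be independent sequences with arbitrary laws, and let $p_t=p_{1,t}\times\cdots\times p_{K,t}$ be the law of the inputs at time $t$. We will show that
\begin{equation}\label{eq:multi}
\sum_k\mu_kI(X_k^n;Y_k^n)\le\sum_{t=1}^n\sum_k\mu_kI_k(p_t)\le nF(\mu).
\end{equation}
The theorem then follows from Fano's inequality.

Let $Z_k^n$ be the output of the memoryless channel $S_k$ with input $X_k^n$. The noise in each of these channels is independent of everything else. Define
\[
A_k=\reg(Y_k^n),\qquad B_k=\sum_{x^n}P(X_k^n=x^n)\,\reg(Y_k^n|X_k^n=x^n),\qquad G_k=\reg(Z_k^n),
\]
where the regret inside the sum is computed under the conditional law. Because the users are independent, the law of $Y_{k,t}$ given $X_k^n=x^n$ is $W_k^r(\cdot|x_t)$ with $r=p_{-k,t}$. Consequently,
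\begin{equation}\label{eq:Bk}
B_k=\sum_tH(Y_{k,t}|X_{k,t})-H(Y_k^n|X_k^n)
\end{equation}
and
\begin{equation}\label{eq:identity}
I(X_k^n;Y_k^n)=\sum_tI_k(p_t)+B_k-A_k .
\end{equation}
The proof rests on two relations between these regrets:
\begin{align}
G_k&\le A_k+B_k,\label{eq:own}\\
B_k&\le\beta\sum_{j\ne k}G_j.\label{eq:cross}
\end{align}

To prove \eqref{eq:own}, let $U_t=(Y_k^{t-1},Z_{k,t+1}^n)$. Fix $t$ and a value $u$ of $U_t$, and put $r=p_{-k,t}$. Let $\pi$ and $Q$ be the conditional laws of $X_{k,t}$ and $Y_{k,t}$ given $U_t=u$. The conditional law of $Z_{k,t}$ is then $\pi S_k$. We have
\begin{align}
D(\pi S_k\|p_{k,t}S_k)
&\le D(Q\|p_{k,t}W_k^r)+D(Q\|\pi W_k^r)\label{eq:s1}\\
&\le D(Q\|p_{k,t}W_k^r)+\sum_x\pi(x)D\big(P_{Y_{k,t}|X_{k,t}=x,U_t=u}\,\big\|\,W_k^r(\cdot|x)\big),\label{eq:s2}
\end{align}
where
\begin{itemize}
\item \eqref{eq:s1} follows from (P1) and the third part of Lemma \ref{lem:basic};
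\item \eqref{eq:s2} follows from the joint convexity of relative entropy.
\end{itemize}
Averaging over $u$ gives
\[
I(U_t;Z_{k,t})\le I(U_t;Y_{k,t})+I(U_t;Y_{k,t}|X_{k,t}).
\]
By \eqref{eq:csiszar}, it follows that $G_k-A_k\le\sum_tI(U_t;Y_{k,t}|X_{k,t})$. The sequences $Z_k^n$ and $Y_k^n$ are independent given $X_k^n$, and so
\[
H(Y_{k,t}|X_{k,t},U_t)\ge H(Y_{k,t}|X_k^n,U_t)=H(Y_{k,t}|X_k^n,Y_k^{t-1}).
\]
Together with \eqref{eq:Bk}, this gives $\sum_tI(U_t;Y_{k,t}|X_{k,t})\le B_k$, which proves \eqref{eq:own}.

To prove \eqref{eq:cross}, we represent the factor $\beta$ by an erasure channel, as is done for strong data processing inequalities \cite{pw17}. Condition on $X_k^n=x^n$. This does not change the law of $(X_{-k}^n,Z_{-k}^n)$. Under the conditioning, $Y_{k,t}$ is the output of the cross link $W_{k,x_t}$ with input $X_{-k,t}$.

Let $\tilde Z_t$ equal the whole vector $Z_{-k,t}$ with probability $\beta$, and an erasure otherwise, independently for each $t$. Put $U'_t=(Y_k^{t-1},\tilde Z_{t+1}^n)$. Given $X_{-k,t}$, the outputs at time $t$ are independent of $U'_t$. Apply (P2) with $p=p_{-k,t}$ and with $\pi$ the conditional law of $X_{-k,t}$ given $U'_t$. After averaging,
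\[
I(U'_t;Y_{k,t})\le\beta I(U'_t;Z_{-k,t})=I(U'_t;\tilde Z_t).
\]
The first two parts of Lemma \ref{lem:basic} now give
\[
\reg(Y_k^n|X_k^n=x^n)\le\reg(\tilde Z^n)\le\beta\,\reg(Z_{-k}^n)=\beta\sum_{j\ne k}G_j .
\]
The last equality holds because the sequences $Z_j^n$ are independent. Averaging over $x^n$ proves \eqref{eq:cross}.

Combining \eqref{eq:own}, \eqref{eq:cross} and \eqref{eq:weights}, we obtain
\[
\sum_k\mu_k(B_k-A_k)\le\sum_k\mu_k(2B_k-G_k)\le\sum_jG_j\Big(2\beta\sum_{k\ne j}\mu_k-\mu_j\Big)\le0 .
\]
In view of \eqref{eq:identity}, this is \eqref{eq:multi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:region}}
\begin{proof}
All constants in this proof depend only on $V_1,\dots,V_K$. We take $\delta_0$ to be at most half the smallest entry of these matrices, and decrease it when needed.

Let $S_k$ be $V_k$ followed by an erasure channel that keeps its input with probability $\tau>0$. The entries of $V_k$ are positive and relative entropy is at most the $\chi^2$ divergence. Hence
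\[
D(\pi S_k\|pS_k)=\tau D(\pi V_k\|pV_k)\le\tau\,O(\|\pi-p\|^2).
\]
The rows of $V_k$ are independent and $|W_k^r-V_k|\le\delta$. For small $\delta_0$, we thus have $\|(\pi-p)W_k^r\|\ge c_1\|\pi-p\|$ with $c_1>0$. By \eqref{eq:hellinger}, (P1) holds for a small constant $\tau$, which we now fix.

The rows of $S_{-k}$ are independent, since it is a Kronecker product of matrices with independent rows. Pinsker's inequality gives $D(\pi S_{-k}\|pS_{-k})\ge c_2\|\pi-p\|^2$ with $c_2>0$. On the other hand, every row of $W_{k,x}$ is within $\delta$ of the single row $V_k(\cdot|x)$, and the entries of $\pi-p$ sum to zero. Each entry of $(\pi-p)W_{k,x}$ is therefore at most $\delta\|\pi-p\|$ in absolute value. The $\chi^2$ bound gives
\[
D(\pi W_{k,x}\|pW_{k,x})=O(\delta^2\|\pi-p\|^2).
\]
So the channel is $\beta$-weak with $\beta=M_1\delta^2$ for a constant $M_1$. Let $\epsilon=2(K-1)\beta$, which is less than one for small $\delta_0$. Condition \eqref{eq:weights} holds whenever $\min_k\mu_k\ge\epsilon\max_k\mu_k$, and the first part follows.

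For the second part, suppose that $o_1,\dots,o_K$ are quiet with margin $\sigma=M\delta^2$. Fix weights with $\max_k\mu_k=1$, and raise the small ones by setting $\nu_k=\max\{\mu_k,\epsilon\}$. Let $p$ attain $F(\nu)$. We claim that, if $M$ is large enough,
\begin{equation}\label{eq:off}
\mu_j<\epsilon\quad\Longrightarrow\quad p_j(o_j)=1 .
\end{equation}
Under \eqref{eq:off}, $I_j(p)=0$ for every user whose weight was raised. Since \eqref{eq:tight} holds for $\nu$, every $R\in\cC$ then satisfies
\begin{equation}\label{eq:raise}
\sum_k\mu_kR_k\le\sum_k\nu_kR_k\le F(\nu)=\sum_k\mu_kI_k(p)\le F(\mu),
\end{equation}
which is the desired conclusion.

It remains to prove \eqref{eq:off}. Let $p_k^*$ and $g_k$ be the objects of Lemma \ref{lem:perturb} for $V_k$, and put $e_k=\|p_k-p_k^*\|$. Note that $I_k(p)=J(p_k,W_k^{p_{-k}})$.

First replace $p_k$ by $p_k^*$ for one user $k$. By \eqref{eq:pa}, $I_k$ increases by at least $ce_k^2-O(\delta e_k)$. The entries of each other direct link change by at most $\delta e_k$, so each other rate changes by $O(\delta e_k)$. The optimality of $p$ implies $\nu_kce_k^2\le O(\delta e_k)$, that is,
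\begin{equation}\label{eq:near}
\nu_ke_k=O(\delta)\quad\text{for all }k.
\end{equation}

Next let $\mu_j<\epsilon$ and $\theta=1-p_j(o_j)$. Starting again from $p$, replace $p_j$ by the point mass at $o_j$. Since $J$ is Lipschitz, $\nu_jI_j$ decreases by $O(\epsilon\theta)=O(\delta^2\theta)$. For $k\ne j$, the direct link changes by the matrix
\[
\Gamma_k=\E\big[W_k(\cdot|\cdot,o_j,X')-W_k(\cdot|\cdot,X_j,X')\big],
\]
where $X'$ collects the inputs of the users other than $j$ and $k$, and the expectation is under $p$. The matrix inside the expectation vanishes when $X_j=o_j$, so $|\Gamma_k|\le2\delta\theta$. When $X_j\ne o_j$, \eqref{eq:pc} and the quietness of $o_j$ show that $g_k$ takes a value at least $\sigma-O(\delta^2)$ on it. Hence $g_k(\Gamma_k)\ge\theta(\sigma-O(\delta^2))$. By \eqref{eq:pb} and \eqref{eq:near}, $\nu_kI_k$ increases by at least
\[
\nu_k\theta\sigma-O(\delta^2\theta)-O(\nu_ke_k\delta\theta)\ge\nu_k\theta\sigma-O(\delta^2\theta).
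\]
Some $k\ne j$ has $\nu_k=1$. The weighted sum therefore increases by at least $\theta(\sigma-M_2\delta^2)$, where $M_2$ does not depend on $M$. If $M>M_2$, the optimality of $p$ forces $\theta=0$. Any $M>\max\{M_2,2(K-1)M_1\}$ works for both parts.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
\begin{proof}
For the first part, define
\[
\gamma(\Delta)=\min_{k}\ \min_{x\ne x'}\big|g_k(\Delta_k(\cdot|\cdot,x))-g_k(\Delta_k(\cdot|\cdot,x'))\big|,
\]
where $x,x'$ range over the inputs of the other user. By \eqref{eq:pc}, the values $C_k(x)$ differ pairwise by at least $\delta\gamma(\Delta)-O(\delta^2)$. There is thus a constant $M_3$ such that, when $\gamma(\Delta)\ge M_3\delta$, the maximizers of $C_1$ and $C_2$ are quiet with margin $M\delta^2$. Theorem \ref{thm:region} then gives $\cC=\cR$.

By the last assertion of Lemma \ref{lem:perturb}, $\gamma$ is the minimum of the absolute values of finitely many nonzero linear functionals. It vanishes only on a finite union of hyperplanes. The set $\{\gamma<M_3\delta\}$ is a finite union of slabs of width $O(\delta)$, and so has measure $O(\delta)$.

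For the second part, symmetry allows us to consider only the weights $(1,\mu)$ with $0\le\mu\le1$. Theorem \ref{thm:weighted} covers $2\beta\le\mu\le1$. For any product law with $\theta=1-p_2(o_2)$, we have
\[
I_1(p)\le I(X_1;Y_1|X_2)\le C_1(o_2)-\sigma\theta,\qquad I_2(p)\le I(X_2;Y_2|X_1)\le L\theta .
\]
The last bound is obtained by using the output law under $X_2=o_2$ as a reference measure. Since $2\beta L\le\sigma$, we get $F(1,2\beta)\le C_1(o_2)$. For $\mu<2\beta$ and $R\in\cC$, it follows that
\[
R_1+\mu R_2\le F(1,2\beta)\le C_1(o_2)\le F(1,\mu).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}}
For $0<h<1/\Lambda$, let $W^{(h)}$ be the discrete channel with all alphabets $\{0,1\}$ and $W_k^{(h)}(1|x)=h\lambda_k(x)$. The following lemma is a version of Wyner's discretization \cite{wyner88}, which is also used in \cite{lls15}. It is proved in Appendix \ref{app:discrete}.

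\begin{lemma}\label{lem:discrete}
Every vector $(f_1(p),\dots,f_K(p))$ lies in the capacity region of the Poisson channel. Conversely, suppose that \eqref{eq:multi} holds for $W^{(h)}$ with weights $\mu$, for all small $h$, all $n$ and all independent input sequences. Then every $R$ in that region satisfies $\sum_k\mu_kR_k\le\max_p\sum_k\mu_kf_k(p)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Identify a law on $\{0,1\}$ with its probability of one. The binary relative entropy between $u$ and $v$ equals $(u-v)^2/(2w(1-w))$ for some $w$ between them. For the reference channel $S_k(1|x)=\frac12+\tau(x-\frac12)$, this gives
\begin{equation}\label{eq:binaryref}
2\tau^2(\pi-p)^2\le D(\pi S_k\|pS_k)\le\frac{2\tau^2}{1-\tau^2}(\pi-p)^2 .
\end{equation}

Under $\pi$ and $p$, a direct link of $W^{(h)}$ outputs one with probabilities $hu$ and $hv$, where $u,v\le\Lambda$ and $|u-v|\ge a|\pi-p|$. By \eqref{eq:hellinger}, the R\'enyi divergence in (P1) is at least
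\[
h(\sqrt u-\sqrt v)^2\ge\frac{ha^2}{4\Lambda}(\pi-p)^2 .
\]
Thus (P1) holds if $\tau^2/(1-\tau^2)=ha^2/(8\Lambda)$.

For (P2), let $\pi_j$ be the marginals of $\pi$. Since $\lambda_k$ is affine, the Cauchy--Schwarz inequality gives
\[
D\big(\pi W^{(h)}_{k,x}\,\big\|\,pW^{(h)}_{k,x}\big)\le\frac{h(K-1)b^2}{2d(1-h\Lambda)}\sum_{j\ne k}(\pi_j-p_j)^2 .
\]
Relative entropy with respect to a product law is at least the sum of the marginal relative entropies. By \eqref{eq:binaryref},
\[
D(\pi S_{-k}\|pS_{-k})\ge2\tau^2\sum_{j\ne k}(\pi_j-p_j)^2 .
\]
So the inequality in (P2) holds with
\[
\beta_h=\frac{h(K-1)b^2}{4\tau^2d(1-h\Lambda)},\qquad\text{and}\qquad\lim_{h\to0}2(K-1)\beta_h=\epsilon_0 .
\]
If $\min_k\mu_k>\epsilon_0\max_k\mu_k$, then for small $h$ we have $\beta_h\le1$ and \eqref{eq:weights} holds. Hence \eqref{eq:multi} holds, and Lemma \ref{lem:discrete} proves the first part.

Condition \eqref{eq:poissoncond} allows us to choose $\epsilon$ with
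\begin{equation}\label{eq:epschoice}
\epsilon_0<\epsilon<\frac{b_0a^2d}{8\Lambda^4}<1 .
\end{equation}
Given weights with $\max_k\mu_k=1$, let $\nu_k=\max\{\mu_k,\epsilon\}$. Let $p$ maximize $\sum_k\nu_kf_k$, and call the maximum $\Phi$. By the first part and the argument in \eqref{eq:raise}, it suffices to show that $p_j=0$ whenever $\mu_j<\epsilon$.

The rate $f_k$ is the gap in Jensen's inequality for $\varphi$ and the variable $z_k+a_{kk}X_k$, where $X_k$ is Bernoulli with mean $p_k$. This variable lies in $[d,\Lambda]$, and $\varphi''(u)=1/u$. Therefore
\[
\frac{a^2p_k(1-p_k)}{2\Lambda}\le f_k\le\frac{\Lambda^2p_k}{2d}
\]
at every point of $[0,1]^K$. In particular, $\Phi\ge a^2/(8\Lambda)$.

Moreover, $-\partial f_k/\partial z_k$ is the Jensen gap of $-\log u$ for the same variable. The second derivative of $-\log u$ is at least $\varphi''(u)/\Lambda$ on $[d,\Lambda]$, so $-\partial f_k/\partial z_k\ge f_k/\Lambda$. Lowering $z_k$ by $w\le z_k-d_k$ thus multiplies $f_k$ by at least $1+w/\Lambda$.

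Now let $\mu_j<\epsilon$ and replace $p_j$ by zero. Every other $z_k$ falls by at least $b_0p_j$. Since $b_0p_j\le\Lambda$, the new weighted sum is at least
\[
\Big(1+\frac{b_0p_j}\Lambda\Big)\big(\Phi-\epsilon f_j(p)\big)
\ge\Phi+\frac{b_0p_j}\Lambda\Phi-2\epsilon f_j(p)
\ge\Phi+p_j\Big(\frac{b_0a^2}{8\Lambda^2}-\frac{\epsilon\Lambda^2}d\Big).
\]
The coefficient of $p_j$ is positive by \eqref{eq:epschoice}. As $\Phi$ is the maximum, $p_j=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Binary Symmetric Links with Input-Dependent Noise}
Consider two users with binary inputs and outputs. Each user sees a binary symmetric channel whose crossover probability is $1/5$ when the other user sends $0$, and $1/4$ when the other user sends $1$.

Take the reference channel of \eqref{eq:binaryref} with $\tau=1/3$, so that
\[
\tfrac29(\pi-p)^2\le D(\pi S_k\|pS_k)\le\tfrac14(\pi-p)^2 .
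\]
Every direct link has crossover probability at most $1/4$. Its output laws are therefore at $\ell_1$ distance at least $|\pi-p|$, and \eqref{eq:hellinger} gives (P1). On a cross link, the two error probabilities lie in $[1/5,1/4]$ and differ by $|\pi-p|/20$. Their relative entropy is at most $(\pi-p)^2/128$, so the channel is $\beta$-weak with $\beta=9/256$.

Let $H_2$ be the binary entropy function. The symbol $0$ is quiet with margin $\sigma=H_2(1/4)-H_2(1/5)>0.061$. Also $L=\frac35\log4$, which gives $2\beta L<0.059$. By Theorem \ref{thm:two}, the capacity region is the convex hull of the nonnegative pairs satisfying
\[
R_k\le H_2\big(q_k+p_k(1-2q_k)\big)-H_2(q_k),\qquad q_k=\frac15+\frac{p_{3-k}}{20},\qquad k=1,2,
\]
for some $p_1,p_2\in[0,1]$.

\subsection{An Open Set for Any Number of Users}
Fix regular channels $V_k$ and symbols $o_k$. By Lemma \ref{lem:perturb}, there are matrices $N_k$ with zero row sums, $|N_k|\le1/K$ and $g_k(N_k)>0$. Let
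\[
W_k(y|x)=V_k(y|x_k)-\delta\cdot\#\{j\ne k:x_j\ne o_j\}\cdot N_k(y|x_k).
\]
This channel is at distance strictly less than $\delta$ from $V$. By \eqref{eq:pc}, the symbols $o_j$ are quiet with margin $\delta\min_kg_k(N_k)-O(\delta^2)$, which exceeds $M\delta^2$ for small $\delta$. Both strict inequalities survive any sufficiently small change of the transition probabilities. Theorem \ref{thm:region} therefore gives $\cC=\cR$ on a neighborhood of $W$ in the space of all $K$-user channels with these alphabets.

\section{Conclusions}\label{sec:conclusions}
We expressed the effect of input memory on an interference channel through regrets of causal prediction, and proved two inequalities between these regrets. They determine the capacity region for almost every weak coupling of two regular channels, for open sets of channels with any number of users, and for weakly interfering Poisson channels with dark current. We also showed that very weak interference does not imply the sum-rate optimality of TIN or of the Han--Kobayashi scheme.

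Our results do not give the whole region along the exceptional directions of Theorem \ref{thm:two}, or near direct channels with zero entries or dependent rows. For the family $W^{s,\alpha}$ with small $s$, TIN is sum-rate optimal when $\alpha^2<1/4$ and is not when $\alpha^2>1/2$. The range between these two values remains open.

\appendices
\section{Proof of Lemma \ref{lem:perturb}}\label{app:perturb}
Consider the pairs $(p,N)$ in which every entry of the channel $N$ is at least half the smallest entry of $V$. They form a compact convex set, and
\[
J(p,N)=\sum_{x,y}p(x)N(y|x)\log\frac{N(y|x)}{(pN)(y)}
\]
is smooth on a neighborhood of it. The first and second derivatives of $J$ are therefore bounded on this set. In particular, $J$ is Lipschitz. Its derivative with respect to $N$ at $(p^*,V)$ is $g$. Along the segment from $(p,N)$ to $(p,N')$, that derivative differs from $g$ by $O(e+\delta)$, which proves \eqref{eq:pb}.

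The optimality condition for $p^*$ states that $D(V(\cdot|x)\|p^*V)\le C(V)$ for every $x$, with equality when $p^*(x)>0$. Averaging over $p$ gives
\[
J(p,V)+D(pV\|p^*V)\le J(p^*,V).
\]
By Pinsker's inequality and the independence of the rows, $D(pV\|p^*V)\ge ce^2$. The bound on the mixed second derivatives gives
\[
\big|J(p^*,N)-J(p,N)-J(p^*,V)+J(p,V)\big|=O(\delta e),
\]
and \eqref{eq:pa} follows.

If $p$ achieves the capacity of $N$, then \eqref{eq:pa} forces $e=O(\delta)$. By \eqref{eq:pb},
\[
C(N)=J(p,V)+g(N-V)+O(\delta^2)\le C(V)+g(N-V)+O(\delta^2).
\]
The reverse inequality follows from $C(N)\ge J(p^*,N)$ and \eqref{eq:pb}. This proves \eqref{eq:pc}.

Finally, $C(V)>0$ because the rows of $V$ are distinct. If $p^*(x)>0$, then $V(\cdot|x)\ne p^*V$, so $\log(V(y|x)/(p^*V)(y))$ takes different values at two outputs. The matrix with entries $1$ and $-1$ at these two places of row $x$, and zeros elsewhere, has zero row sums and a nonzero value of $g$.

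\section{Proof of Lemma \ref{lem:discrete}}\label{app:discrete}
Uniformly for $u$ in a compact subset of $(0,\infty)$,
\[
H_2(hu)=hu(1-\log h)-h\varphi(u)+O(h^2).
\]
The term linear in $u$ cancels in a mutual information. For $W^{(h)}$, we therefore have
\begin{equation}\label{eq:limit}
I_k(p)=hf_k(p)+O(h^2)
\end{equation}
uniformly in $p$.

For achievability, divide time into slots of length $h$. Let each input be $0$ or $1$ throughout each slot, and let each receiver record whether the slot contains a count. This creates a memoryless channel with transition probabilities $1-e^{-h\lambda_k(x)}=h(\lambda_k(x)+O(h))$, for which \eqref{eq:limit} also holds. Use TIN and let $h\to0$.

For the converse, fix a code of duration $T$ with messages $M_1,\dots,M_K$. Let $n$ be a power of two and $h=T/n$. Write $Y_k^{[0,T]}$ for the process at receiver $k$ and $N_k^n$ for its slot counts. As $n$ grows, these counts generate increasing $\sigma$-fields whose union generates that of the process. Hence $I(M_k;N_k^n)\to I(M_k;Y_k^{[0,T]})$.

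Given the messages, draw independent Bernoulli variables $X_{j,t}$ whose means are the slot averages of the waveforms. The sequences $X_1^n,\dots,X_K^n$ are then independent. Send them through $W^{(h)}$, and call the outputs $\hat Y_k^n$. Since $\lambda_k$ is affine, the variables $\hat Y_{k,t}$, $1\le t\le n$, are independent given the messages and have the same conditional means as the Poisson variables $N_{k,t}$.

The Bernoulli and Poisson laws with mean $u$ are within $u^2$ in total variation. The laws of $(M_k,\hat Y_k^n)$ and $(M_k,N_k^n)$ are thus within $n(h\Lambda)^2=Th\Lambda^2$, which tends to zero. The conditional entropy of a variable with a fixed finite range is uniformly continuous in the total variation of the joint law, whatever the alphabet of the conditioning variable. It follows that $I(M_k;\hat Y_k^n)\to I(M_k;Y_k^{[0,T]})$.

Since $M_k-X_k^n-\hat Y_k^n$ is a Markov chain, \eqref{eq:multi} and \eqref{eq:limit} give
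\[
\sum_k\mu_kI(M_k;Y_k^{[0,T]})\le\liminf_{n\to\infty}\sum_k\mu_kI(X_k^n;\hat Y_k^n)\le T\max_p\sum_k\mu_kf_k(p).
\]
Fano's inequality completes the proof.

\end{document}
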